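\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KL}[2]{D\left(#1\,\middle\|\,#2\right)}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\title{A Short Proof of Optimal Mixing of the\\ Wang--Swendsen--Koteck\'y Dynamics\\ on Chordal and Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Yoshida and Zhang recently proved that the Wang--Swendsen--Koteck\'y (WSK) dynamics for proper $q$-colorings mixes in $O(q^2(\log n+\log\log q))$ steps on $n$-vertex chordal graphs when $q\ge\max\{2,\omega\}$, where $\omega$ is the clique number, and on outerplanar graphs when $q\ge3$. They obtain this from an inequality called approximate colorwise tensorization of entropy (ACTE), which they prove by revealing the color classes one at a time.

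We give a short and elementary proof of both theorems, with the same ACTE constants. It rests on two rules for the rate in this inequality, valid for all graphs: gluing along a clique preserves the rate, and adding an edge lowers it by at most $\log 2$. A single vertex has rate $1$ by Popoviciu's inequality. It follows that chordal graphs have rate $1$, and that cycles and outerplanar graphs have rate $1-\log2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Drawing a uniformly random proper $q$-coloring of a graph is a basic test case for Markov chain Monte Carlo. On graphs of maximum degree $\Delta$, much of the progress has come from chains that exchange two colors on a connected two-colored subgraph. Such \emph{flip dynamics} gave efficient samplers for $q>11\Delta/6$~\cite{Vig99} and later for $q>1.809\Delta$~\cite{CV25}.

The \emph{Wang--Swendsen--Koteck\'y (WSK) dynamics}~\cite{WSK89}, designed for the antiferromagnetic Potts model, makes many such exchanges at once.

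\begin{definition}[WSK dynamics]\label{def:wsk}
Let $q\ge2$ and let $G=(V,E)$ be a $q$-colorable graph. From a proper $q$-coloring $\sigma$, pick a uniformly random pair $\{a,b\}$ of distinct colors and put $W_{ab}(\sigma)=\{v:\sigma_v\in\{a,b\}\}$. Toss a fair coin for every component of $G[W_{ab}(\sigma)]$, and exchange $a$ and $b$ on the components that show heads.
\end{definition}

\medskip
\noindent\textbf{Challenges in the known analysis.}\,\,
Earlier rigorous work on this chain largely concerned ergodicity~\cite{MS09} and examples of slow mixing~\cite{LV05}. Wang, Yoshida and Zhang~\cite{WYZ26} then proved $O_q(\log n)$ mixing on chordal and outerplanar graphs. Their criterion, \emph{approximate colorwise tensorization of entropy} (ACTE), conditions on all but two color classes. They reach it through a second inequality, \emph{approximate colorwise subadditivity of entropy} (ACSE), which conditions on one color class and is iterated along a localization scheme~\cite{CE22}. The base case of ACSE uses an inequality of Gu and Polyanskiy~\cite{GP23}.

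This route is most costly on cycles. There the ACSE bound loses a constant factor, which iteration would compound $q-2$ times. To prevent this, they refine the bound by separating empty from nonempty color classes, and run a further induction on $q$. Since the chain itself only ever handles a pair of colors, one may ask:

\begin{center}
\emph{Can these mixing bounds be proved directly, one pair of colors at a time?}
\end{center}

\subsection{Our Contributions}
We show that they can. We first prove two closure rules for ACTE on arbitrary graphs, and then deduce both mixing theorems by short inductions. We use no result of~\cite{WYZ26}. The only outside ingredients are textbook facts about graphs and relative entropy, listed in Section~\ref{sec:prelim}.

\subsubsection{Closure Rules for the Entropy Criterion}
Throughout, $q\ge2$, all graphs are $q$-colorable, and logarithms are natural. A \emph{pinning} of $G$ is a proper $q$-coloring $\tau$ of a possibly empty clique of $G$. Let $\Omega=\Omega_G^\tau$ be the set of proper $q$-colorings of $G$ extending $\tau$, and let $\mu$ be uniform on $\Omega$.

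Two colorings are \emph{$ab$-equivalent} if they coincide once the colors $a$ and $b$ are identified. This relation partitions $\Omega$ into \emph{$ab$-classes}. Let $P_{ab}$ be the Markov kernel that replaces a coloring by a uniform element of its $ab$-class. For the empty pinning, the WSK kernel is $P=\binom q2^{-1}\sum_{a<b}P_{ab}$. We write $D$ for relative entropy.

\begin{definition}[ACTE rate]\label{def:rate}
For a distribution $\nu$ on $\Omega$, put $\delta_{ab}(\nu)=\KL{\nu}{\nu P_{ab}}$. We say that $(G,\tau)$ \emph{has rate $\kappa$} if
\[
\kappa\,\KL{\nu}{\mu}\le\sum_{a<b}\delta_{ab}(\nu)\qquad\text{for every distribution $\nu$ on $\Omega$.}
\]
We omit $\tau$ when it is empty. A pair that has rate $\kappa$ also has every smaller rate.
\end{definition}

For $\kappa>0$ this is ACTE with constant $1/\kappa$ in the sense of~\cite[Definition 1.2]{WYZ26}, applied to the density $\nu/\mu$. The next statement is a form of~\cite[Theorem 1.3]{WYZ26}, and we include its short proof.

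\begin{theorem}[From ACTE to mixing]\label{thm:mixing}
If an $n$-vertex graph $G$ has rate $\kappa>0$, then its WSK dynamics has modified log-Sobolev constant at least $\kappa/\binom q2$, and
\[
\Tmix\le\left\lceil\frac1\kappa\binom q2\log(9n\log q)\right\rceil .
\]
\end{theorem}

The two closure rules are as follows.

\begin{theorem}[Gluing along a clique]\label{thm:glue}
Let $G=H\cup J$, where $H$ and $J$ are induced subgraphs and $S=V(H)\cap V(J)$ is a clique. Let $\tau$ be a pinning of $H$. If $(H,\tau)$ has rate $\kappa$, and $(J,\xi)$ has rate $\kappa$ for every proper coloring $\xi$ of $S$, then $(G,\tau)$ has rate $\kappa$.
\end{theorem}

\begin{theorem}[Adding an edge]\label{thm:edge}
Let $\tau$ be a pinning of $G$, and let $e$ be an edge with at least one unpinned endpoint. If $(G-e,\tau)$ has rate $\kappa$, then $(G,\tau)$ has rate $\kappa-\log2$.
\end{theorem}

\subsubsection{Optimal Mixing on Chordal and Outerplanar Graphs}
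From these rules we recover Theorems 1.8 and 1.12 of~\cite{WYZ26}, together with the ACTE constants behind them. Both bounds below are $O(q^2(\log n+\log\log q))$. (For $q=2$ a single step already gives an exact sample.) We write $\omega(G)$ for the clique number.

\begin{theorem}[Mixing on chordal graphs]\label{thm:chordal}
If $G$ is an $n$-vertex chordal graph and $q\ge\max\{2,\omega(G)\}$, then the WSK dynamics satisfies
\[
\Tmix\le\left\lceil\binom q2\log(9n\log q)\right\rceil .
\]
\end{theorem}

Before~\cite{WYZ26}, Heinrich~\cite{Hei20} had used a coupling to prove polynomial mixing on chordal graphs for a chain that exchanges one component per step. A tree is chordal, and so is its line graph, whose clique number is the maximum degree of the tree. Hence we also recover the following.

\begin{corollary}[Vertex and edge colorings of trees]
On an $n$-vertex tree of maximum degree $\Delta$, the bound of Theorem~\ref{thm:chordal} holds for vertex colorings when $q\ge2$, and for edge colorings when $q\ge\max\{2,\Delta\}$.
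\end{corollary}

For comparison, the single-edge Glauber dynamics for edge colorings of trees has relaxation time $O_{\Delta,q}(n)$~\cite{CCFV25} and mixing time $O_{\Delta,q}(n\log n)$~\cite{Wan26} when $q\ge\Delta+2$.

\begin{theorem}[Mixing on outerplanar graphs]\label{thm:outer}
If $G$ is an $n$-vertex outerplanar graph and $q\ge3$, then the WSK dynamics satisfies
\[
\Tmix\le\left\lceil\frac1{1-\log2}\binom q2\log(9n\log q)\right\rceil .
\]
\end{theorem}

The dependence on $n$ is optimal by the $\Omega_q(\log n)$ lower bound for paths in~\cite[Theorem 1.13]{WYZ26}. We neither use nor reprove that separate result, or the ACSE inequalities.

\subsection{Technical Overview}
The quantity $\delta_{ab}(\nu)$ is the relative entropy from $\nu$ to the nearest distribution that is constant on $ab$-classes. Each closure rule comes from one observation about these classes.

\begin{itemize}
\item \textbf{Gluing} (Theorem~\ref{thm:glue}). Being constant on $ab$-classes survives both taking the marginal on $H$ and conditioning on the coloring of $H$. So the chain rule can be applied to both sides of the inequality. Removing simplicial vertices and ears by the chain rule is an idea of~\cite{WYZ26}, where it is carried out in three separate cases. Our rule covers all three, and is an entropy version of the fact that connectivity under two-color exchanges is preserved by gluing along a clique~\cite{LM81}.

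\item \textbf{Adding an edge} (Theorem~\ref{thm:edge}). For a given coloring of $G$, deleting $e$ can enlarge its $ab$-class for only \emph{one} pair, namely the two colors on $e$, and then the class exactly doubles. The errors therefore sum to at most $\log 2$ times the total entropy, whatever $q$ is. Comparing a cycle with a path by extending the density with the value $1$ is also an idea of~\cite{WYZ26}, and our Claim~\ref{cl:half} is the case $t=1/2$ of their Claim 4.9. They make the comparison after revealing a single color class, where the missing edge affects $q-2$ of the $q$ terms. Making it on $ab$-classes is the main new step. It removes the averaging over deleted edges, the computation of endpoint probabilities on paths, the refined ACSE bound and the induction on $q$.
\end{itemize}

What remains is a graph with one unpinned vertex. There, rate $1$ turns out to be exactly a classical inequality of Popoviciu~\cite{Pop65} for convex functions.

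\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:prelim} collects notation and standard facts.
\item Section~\ref{sec:rules} proves Theorems~\ref{thm:mixing}, \ref{thm:glue} and~\ref{thm:edge}.
\item Section~\ref{sec:induction} deduces Theorems~\ref{thm:chordal} and~\ref{thm:outer}.
\item Section~\ref{sec:conclusions} closes with two questions.
\end{itemize}

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Graph Theory Basics}
Graphs are finite and simple. We write $G=H\cup J$ if every vertex and every edge of $G$ belongs to $H$ or to $J$. A vertex $v$ is \emph{simplicial} if its neighborhood $N(v)$ is a clique. A \emph{clique cutset} is a possibly empty clique whose removal leaves a disconnected graph.

A graph is \emph{chordal} if all its induced cycles are triangles, and \emph{outerplanar} if it can be drawn in the plane without crossings and with all vertices on the outer face. Both classes are closed under taking induced subgraphs. A chordal graph $G$ is $\omega(G)$-colorable, and an outerplanar graph is $3$-colorable.

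\begin{fact}[Dirac~\cite{Dir61}]\label{fact:dirac}
A chordal graph is complete or has two nonadjacent simplicial vertices. In particular, it has a simplicial vertex outside any given clique that is not the whole vertex set.
\end{fact}

\begin{fact}\label{fact:outer}
An outerplanar graph with at least three vertices and no clique cutset is a cycle.
\end{fact}

\begin{proof}
The graph is $2$-connected, so its outer face is bounded by a cycle, which contains every vertex. All other edges are noncrossing chords inside this cycle. The two ends of any such chord would form a clique cutset.
\end{proof}

\subsection{Colorings and Pinnings}\label{sec:colorings}
The colors are $[q]=\{1,\dots,q\}$, and $\sigma_S$ is the restriction of $\sigma$ to $S$. Any two proper colorings of a clique differ by a permutation of $[q]$, so $\Omega_G^\tau$ is never empty. The graph without vertices has one coloring.

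A connected graph has at most two proper colorings with colors $a,b$. Hence the $ab$-class of $\sigma\in\Omega_G^\tau$ consists of the colorings obtained from $\sigma$ by exchanging $a$ and $b$ on an arbitrary set of those components of $G[W_{ab}(\sigma)]$ that contain no pinned vertex. We call a distribution \emph{$ab$-invariant} if it is constant on each $ab$-class. Both $\mu$ and $\nu P_{ab}$ are $ab$-invariant.

\subsection{Mixing Times and Relative Entropy}
The mixing time $\Tmix$ is the least $t$ such that $\dTV(P^t(\sigma,\cdot),\mu)<1/4$ for all $\sigma$. The relative entropy is $\KL\nu\pi=\sum_\sigma\nu(\sigma)\log(\nu(\sigma)/\pi(\sigma))$, where terms with $\nu(\sigma)=0$ are omitted. The modified log-Sobolev constant is the largest $\rho$ such that $\rho\,\KL\nu\mu\le\mathbb E_\mu[f\,(I-P)\log f]$ for all positive densities $f=\nu/\mu$.

We use the following standard properties~\cite{CT06}. Relative entropy is nonnegative and convex in $\nu$, and it satisfies Pinsker's inequality $2\dTV(\nu,\pi)^2\le\KL\nu\pi$. For distributions of a pair $(\eta,\zeta)$, it satisfies the chain rule
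\begin{equation}\label{eq:chain}
\KL\nu\pi=\KL{\nu_1}{\pi_1}+\mathbb E_{\eta\sim\nu_1}\KL{\nu^\eta}{\pi^\eta},
\end{equation}
where $\nu_1$ is the marginal law of $\eta$ and $\nu^\eta$ is the conditional law of $\zeta$ given $\eta$.

\section{Entropy Contraction and Closure Rules for the WSK Dynamics}\label{sec:rules}

We start from the Pythagorean identity for relative entropy (cf.~\cite{Csi75}).

\begin{lemma}[Nearest invariant distribution]\label{lem:proj}
If $\pi$ is $ab$-invariant and its support contains that of $\nu$, then
\[
\KL\nu\pi=\delta_{ab}(\nu)+\KL{\nu P_{ab}}{\pi}\ge\delta_{ab}(\nu).
\]
\end{lemma}

\begin{proof}
The difference $\KL\nu\pi-\delta_{ab}(\nu)$ is the $\nu$-expectation of $\log(\nu P_{ab}/\pi)$. This function is constant on $ab$-classes, and $\nu$ and $\nu P_{ab}$ give each class the same mass.
\end{proof}

Let $\Phi(x)=x\log x-x+1$, a nonnegative convex function on $[0,\infty)$ with $\Phi(1)=0$. Write $f=\nu/\mu$, and let $\bar f_B$ be the average of $f$ over a set $B$. The density of $\nu P_{ab}$ equals $\bar f_B$ on each $ab$-class $B$. So the definition of $D$ and Lemma~\ref{lem:proj} with $\pi=\mu$ give
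\begin{equation}\label{eq:phi}
|\Omega|\,\KL\nu\mu=\sum_{\sigma\in\Omega}\Phi(f(\sigma)),\qquad
|\Omega|\,\delta_{ab}(\nu)=\sum_{\sigma\in\Omega}\Phi(f(\sigma))-\sum_{ab\text{-classes }B}|B|\,\Phi(\bar f_B).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Put $M=\binom q2$. By convexity and Lemma~\ref{lem:proj},
\[
\KL{\nu P}{\mu}\le\frac1M\sum_{a<b}\KL{\nu P_{ab}}{\mu}
=\KL\nu\mu-\frac1M\sum_{a<b}\delta_{ab}(\nu)\le e^{-\kappa/M}\KL\nu\mu .
\]
A point mass has relative entropy $\log|\Omega|\le n\log q$. After the stated number of steps the relative entropy is thus at most $1/9$, and Pinsker's inequality gives $\dTV\le1/\sqrt{18}<1/4$.

For the modified log-Sobolev bound, Jensen's inequality gives $P_{ab}\log f\le\log P_{ab}f$. Hence $\mathbb E_\mu[f\,(I-P_{ab})\log f]\ge\delta_{ab}(\nu)$, and it remains to average over the pairs.
\end{proof}

\subsection{Gluing Along a Clique}

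\begin{proof}[Proof of Theorem~\ref{thm:glue}]
An element of $\Omega_G^\tau$ is a pair $(\eta,\zeta)$ with $\eta\in\Omega_H^\tau$ and $\zeta\in\Omega_J^{\eta_S}$. Given $\eta,\eta'\in\Omega_H^\tau$, choose a permutation $g$ of $[q]$ with $g\circ\eta_S=\eta'_S$. Then
\begin{equation}\label{eq:bij}
(\eta,\zeta)\mapsto(\eta',g\circ\zeta)
\end{equation}
is a bijection from the extensions of $\eta$ to those of $\eta'$. Hence the marginal $\mu_1$ is uniform on $\Omega_H^\tau$. Each $\mu^\eta$ is clearly uniform on $\Omega_J^{\eta_S}$.

Next, let $\pi$ be $ab$-invariant. Then so is each conditional law $\pi^\eta$, because $(\eta,\zeta)$ and $(\eta,\zeta')$ are $ab$-equivalent whenever $\zeta$ and $\zeta'$ are. The marginal $\pi_1$ is $ab$-invariant as well. Indeed, suppose that $\eta$ and $\eta'$ are $ab$-equivalent. The vertices of $S$ colored $a$ or $b$ form a clique, so either all or none of them change color. We may therefore take $g$ to be the transposition of $a$ and $b$, or the identity. Then~\eqref{eq:bij} sends each coloring to an $ab$-equivalent one, and so $\pi_1(\eta)=\pi_1(\eta')$.

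Now take $\pi=\nu P_{ab}$, whose support contains that of $\nu$. By~\eqref{eq:chain} and Lemma~\ref{lem:proj},
\[
\delta_{ab}(\nu)=\KL{\nu_1}{\pi_1}+\mathbb E_{\eta\sim\nu_1}\KL{\nu^\eta}{\pi^\eta}
\ge\delta_{ab}(\nu_1)+\mathbb E_{\eta\sim\nu_1}\delta_{ab}(\nu^\eta),
\]
where the last two terms refer to $(H,\tau)$ and $(J,\eta_S)$. Summing over the pairs and using the hypotheses and~\eqref{eq:chain} again, we get
\[
\sum_{a<b}\delta_{ab}(\nu)\ge\kappa\,\KL{\nu_1}{\mu_1}+\kappa\,\mathbb E_{\eta\sim\nu_1}\KL{\nu^\eta}{\mu^\eta}=\kappa\,\KL\nu\mu.\qedhere
\]
\end{proof}

\subsection{Adding an Edge}
We need one inequality in a single variable, which we prove after the theorem.

\begin{claim}\label{cl:half}
For all $x\ge0$, we have $2\,\Phi\bigl(\frac{1+x}2\bigr)\ge(1-\log2)\,\Phi(x)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $e=uv$, and let primes refer to $(G-e,\tau)$, so that $\Omega\subseteq\Omega'$. Given $\nu$ on $\Omega$, extend $f=\nu/\mu$ to $\Omega'$ by the value $1$. The extension, still called $f$, has average $1$, so it is the density of a distribution $\nu'$ with respect to $\mu'$. Since $\Phi(1)=0$, equation~\eqref{eq:phi} gives
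\[
|\Omega'|\,\KL{\nu'}{\mu'}=|\Omega|\,\KL\nu\mu=\sum_{\sigma\in\Omega}\Phi(f(\sigma))=:Z.
\]
The sets $\Omega_{ab}=\{\sigma\in\Omega:\{\sigma_u,\sigma_v\}=\{a,b\}\}$, for $a<b$, partition $\Omega$.

Fix $a<b$. The $ab$-classes of $\Omega$ are the nonempty sets $B=B'\cap\Omega$, where $B'$ is an $ab$-class of $\Omega'$. For each of them,
\begin{equation}\label{eq:dich}
B'=B,\qquad\text{or}\qquad B\subseteq\Omega_{ab}\ \text{ and }\ |B'|=2|B|.
\end{equation}
To see this, take $\sigma\in B$. By Section~\ref{sec:colorings}, the elements of $B'$ are indexed by the vectors in some $\mathbb F_2^m$, recording which components are exchanged relative to $\sigma$. If $u$ or $v$ lies outside $W_{ab}(\sigma)$, all these colorings are proper on $e$, and $B'=B$. Otherwise $B\subseteq\Omega_{ab}$, and a coloring in $B'$ is proper on $e$ exactly when both or neither of $u,v$ have changed color. This is one homogeneous linear equation over $\mathbb F_2$, so it holds on all of $B'$ or on exactly half of it.

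In the second case of~\eqref{eq:dich} we have $\bar f_{B'}=(1+\bar f_B)/2$. Claim~\ref{cl:half} and Jensen's inequality then give
\[
|B|\,\Phi(\bar f_B)-|B'|\,\Phi(\bar f_{B'})\le(\log2)\,|B|\,\Phi(\bar f_B)\le(\log2)\sum_{\sigma\in B}\Phi(f(\sigma)).
\]
In the first case the left side is zero. Classes $B'$ disjoint from $\Omega$ have $\Phi(\bar f_{B'})=0$. Summing over all classes and using~\eqref{eq:phi}, we obtain
\[
|\Omega'|\,\delta'_{ab}(\nu')\le|\Omega|\,\delta_{ab}(\nu)+(\log2)\sum_{\sigma\in\Omega_{ab}}\Phi(f(\sigma)).
\]
Finally we sum over the pairs. As the sets $\Omega_{ab}$ partition $\Omega$,
\[
\kappa Z\le|\Omega'|\sum_{a<b}\delta'_{ab}(\nu')\le|\Omega|\sum_{a<b}\delta_{ab}(\nu)+(\log2)Z .
\]
Dividing by $|\Omega|$ shows that $(G,\tau)$ has rate $\kappa-\log2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:half}]
Let $h(x)$ be the left side minus the right side. Then $h(0)=h(1)=h'(1)=0$, and $h''(x)=\frac1{1+x}-\frac{1-\log2}x$. So $h$ is concave on $[0,x_0]$ and convex on $[x_0,\infty)$, where $x_0=\frac{1-\log2}{\log2}<1$. On $[x_0,\infty)$ it lies above its tangent at $1$ and is therefore nonnegative. On $[0,x_0]$ it is concave and nonnegative at both ends.
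\end{proof}

\section{Inductive Proofs for Chordal and Outerplanar Graphs}\label{sec:induction}

\subsection{The ACTE Rate of Chordal Graphs}
By Theorem~\ref{thm:mixing}, the following lemma implies Theorem~\ref{thm:chordal}.

\begin{lemma}[ACTE on chordal graphs]\label{lem:chordal}
If $G$ is chordal and $q\ge\max\{2,\omega(G)\}$, then $(G,\tau)$ has rate $1$ for every pinning $\tau$.
\end{lemma}

We first treat the pieces that will be glued on.

\begin{lemma}[One unpinned vertex]\label{lem:one}
If $\tau$ pins all vertices of $G$ but one, then $(G,\tau)$ has rate $1$.
\end{lemma}

\begin{proof}
Identify $\Omega$ with the set of colors available to the unpinned vertex, say $\{1,\dots,s\}$. Put $x_a=f(a)$, so that the mean $\bar x$ is $1$. If $a,b\le s$, the only $ab$-class with more than one element is $\{a,b\}$. For other pairs all classes are singletons. By~\eqref{eq:phi}, we must show that
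\[
\sum_{a\le s}\Phi(x_a)-s\,\Phi(\bar x)\le\sum_{a<b\le s}\Bigl(\Phi(x_a)+\Phi(x_b)-2\,\Phi\bigl(\tfrac{x_a+x_b}2\bigr)\Bigr).
\]
This is Popoviciu's inequality~\cite{Pop65}, which holds for every convex function $\Phi$. We recall the classical proof by reduction to absolute values.

Only finitely many values of $\Phi$ occur, so we may replace $\Phi$ by its piecewise linear interpolant. This is an affine function plus a nonnegative combination of functions $|x-t|$. Both sides are linear in $\Phi$ and vanish for affine $\Phi$. For $\Phi(x)=|x-t|$, let $y_a=x_a-t$ have positive and negative parts $y_a^+$ and $y_a^-$. Since $\min$ is subadditive in each nonnegative argument,
\begin{align*}
\sum_a|y_a|-\Bigl|\sum_ay_a\Bigr|&=2\min\Bigl(\sum_ay_a^+,\sum_by_b^-\Bigr)\\
&\le2\sum_{a,b}\min(y_a^+,y_b^-)=\sum_{a<b}\bigl(|y_a|+|y_b|-|y_a+y_b|\bigr).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chordal}]
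We use induction on the number of unpinned vertices. If there are none, then $|\Omega|=1$ and there is nothing to prove. Otherwise Fact~\ref{fact:dirac} gives an unpinned simplicial vertex $v$. Apply Theorem~\ref{thm:glue} with $H=G-v$, $J=G[N(v)\cup\{v\}]$ and $S=N(v)$. The hypothesis on $H$ holds by induction, and the hypothesis on $J$ holds by Lemma~\ref{lem:one}.
\end{proof}

\subsection{The ACTE Rate of Outerplanar Graphs}
By Theorem~\ref{thm:mixing}, the next lemma implies Theorem~\ref{thm:outer}.

\begin{lemma}[ACTE on outerplanar graphs]\label{lem:outer}
If $G$ is outerplanar and $q\ge3$, then $(G,\tau)$ has rate $1-\log2$ for every pinning $\tau$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If $G$ is chordal, Lemma~\ref{lem:chordal} applies. Otherwise, by Fact~\ref{fact:outer}, one of two cases holds.

\textbf{Case I:} $G$ is a cycle of length at least four. At most two vertices are pinned, so some edge $e$ has an unpinned endpoint. The path $G-e$ is chordal, so $(G-e,\tau)$ has rate $1$ by Lemma~\ref{lem:chordal}. Now apply Theorem~\ref{thm:edge}.

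\textbf{Case II:} $G$ has a clique cutset $S$. Then $G=H\cup J$ for two smaller induced subgraphs with $V(H)\cap V(J)=S$. The pinned clique lies in one of them, say $H$. The induction hypothesis holds for both, so Theorem~\ref{thm:glue} completes the proof.
\end{proof}

We record two by-products, neither of which is needed above.

\begin{remark}[A larger class of graphs]
The last proof works for any graph in which every induced subgraph is complete, is a cycle, or has a clique cutset, provided that $q\ge\max\{3,\omega(G)\}$. Colorability follows from the same induction. So the bound of Theorem~\ref{thm:outer} holds for all such graphs, which include the universally signable graphs of~\cite{CCKV97}.
\end{remark}

\begin{remark}[Dependence on $q$]
Bristiel and Caputo~\cite[Theorem 1.1]{BC24} showed, in our terms, that the best rate for one unpinned vertex with $s\ge2$ available colors is $r(s)=(s-1)/\log_2s$. They also proved a tensorization theorem that corresponds to graphs without edges. The function $r$ is increasing. Using it in place of Lemma~\ref{lem:one} gives rate $r(\max\{2,q-\omega(G)+1\})$ for chordal graphs, and rate $r(\max\{2,q-2\})-\log2$ for outerplanar graphs. On outerplanar graphs, and in particular on trees, the factor $q^2$ in the mixing time thus improves to $q\log q$.
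\end{remark}

\section{Conclusions and Open Problems}\label{sec:conclusions}
The mixing theorems for chordal and outerplanar graphs follow from Popoviciu's inequality and two general rules, one for gluing along a clique and one for adding an edge. Two questions remain.

\begin{itemize}
\item The losses in Theorem~\ref{thm:edge} add up when several edges are inserted into a graph without clique cutsets. Under what conditions can many edges be inserted at a bounded total cost? Some restriction is necessary, as the chain can mix slowly even on planar graphs~\cite{LV05}.
\item What is the best rate that holds for all pinned cycles? By Theorem~\ref{thm:glue}, any improvement on $1-\log2$, up to the value $1$, would carry over to all outerplanar graphs.
\end{itemize}

\end{document}
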